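# Testing Gaussian permanent oracles with asymptotically no loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arora, Bhattacharyya, Manokaran and Sachdeva gave a polynomial-time test for oracles that claim to approximate the permanents of most complex Gaussian matrices. It accepts oracles of normalized error $\delta$, but in dimension $n$ it certifies only error $2n^2\delta$. We replace the factor $2n^2$ by $1+o(1)$, which is asymptotically optimal. The test remains polynomial-time and still tolerates arbitrary answers on an inverse-polynomial fraction of inputs. Up to a global phase, a single oracle can be tested without any oracles for smaller dimensions. The main tool is a self-reduction that improves the accuracy of a Gaussian permanent oracle by any polynomial factor.

## 1. Introduction

Let $\gamma$ be the law of a matrix with independent standard complex Gaussian entries. Norms and inner products $\langle u,v\rangle=\mathbb E\,u\bar v$ of functions refer to $L^2(\gamma)$. On $k\times k$ matrices put $p_k=\operatorname{Per}/\sqrt{k!}$. Aaronson and Arkhipov [AA] showed that
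$$\|p_k\|=1,\qquad \mathbb E|p_k|^4=k+1. \tag{1}$$
An *oracle* is a measurable function $f_k:\mathbb C^{k\times k}\to\mathbb C$, normalized like $p_k$. It is **$(\delta,\eta)$-good** if $\gamma(|f_k-p_k|>\delta)\le\eta$. As in [ABMS], algorithms use exact arithmetic and exact Gaussian samples. Logarithms are natural. The symbols $C$ and $C_A$ denote constants, absolute or depending only on $A$, which may change between occurrences.

### Previous work

The best previous result I know of is that of Arora, Bhattacharyya, Manokaran and Sachdeva [ABMS]. Their tester has access to $f_1,\dots,f_n$ and makes $O(n^4\delta^{-4}c^{-1})$ queries. It accepts $(\delta,0)$-good oracles with probability $1-c$, and therefore also tolerates a sufficiently small inverse-polynomial $\eta$. It rejects with high probability unless, for every $k$, there is a set $\Omega$ with
$$\gamma(\Omega)\ge 1-\frac{\delta^4c}{64n},\qquad \|1_\Omega(f_k-p_k)\|\le 2nk\,\delta. \tag{2}$$
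For $k=n$ and $\delta\ge 1/(2n^2)$, even the zero function satisfies (2).

Later work addresses neighbouring questions: low-degree testing over the reals [ABFKY], average-case hardness of Gaussian permanents [BDFH], and their anticoncentration [KL]. None of these gives a permanent tester improving (2).

### Results

Call $f$ **$(\delta,\varepsilon,\beta)$-close** to $q$ if some set $\Omega$ satisfies
$$\gamma(\Omega)\ge1-\beta,\qquad \big\|1_\Omega\,(|f-q|-\delta)_+\big\|\le\varepsilon\delta .$$
The triangle inequality and Markov's inequality then give, for every $t>0$,
$$\|1_\Omega(f-q)\|\le(1+\varepsilon)\delta,\qquad \gamma\big(|f-q|>(1+t)\delta\big)\le\beta+\varepsilon^2/t^2. \tag{3}$$

In Theorems 1 and 2 the inputs are $n\ge2$, $\delta\in(0,1]$ and $\varepsilon,\beta,c\in(0,1/2]$. The testers run in time $\operatorname{poly}(n,1/\delta,1/\varepsilon,1/\beta)\log(1/c)$. Each acceptance or rejection guarantee holds with probability at least $1-c$.

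**Theorem 1 (main theorem).** Let $\eta=(\delta\beta/n)^C\exp(-C\log^2(1/\varepsilon))$ for a suitable absolute constant $C$. There is a tester with access to $f_1,\dots,f_n$ that

- accepts if every $f_k$ is $(\delta,\eta)$-good;
- rejects if some $f_k$ is not $(\delta,\varepsilon,\beta)$-close to $p_k$.

Taking $\varepsilon=e^{-\sqrt{\log n}}$ gives the inverse-polynomial tolerance $\eta=(\delta\beta/n^2)^C$. By (3), **the factor $2nk$ in (2) becomes $1+o(1)$**, with any prescribed inverse-polynomial exceptional measure. In particular, the tester separates $(\delta,1/\operatorname{poly})$-good sequences from those that are not $((1+o(1))\delta,o(1))$-good. The factor $1$ is optimal, because the oracles $p_k+\delta$ must be accepted.

For the top oracle we can also make $\varepsilon$ inverse-polynomial.

**Theorem 2.** Fix $A\ge1$, assume $\varepsilon\ge n^{-A}$, and let $\eta=(\delta\beta/n)^{C_A}$ for a suitable $C_A$.

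(a) There is a tester querying **only $f_n$** that accepts if $f_n$ is $(\delta,\eta)$-good. It rejects unless $f_n$ is $(\delta,\varepsilon,\beta)$-close to $\omega p_n$ for some constant $\omega$ with $|\omega|=1$.

(b) If $\delta\le\varepsilon$, there is a tester with access to $f_1,\dots,f_n$ that accepts if all of them are $(\delta,\eta)$-good. It rejects unless $f_n$ is $(\delta,\varepsilon,\beta)$-close to $p_n$.

For example, with $\delta=\varepsilon=\beta=n^{-a}$, part (b) certifies that $f_n$ is $((1+\sqrt\delta)\delta,\,2\delta)$-good.

Both theorems rest on the following result.

**Theorem 3 (accuracy amplification).** Fix $A\ge1$. Let $n\ge1$, $\delta\in(0,1]$, $\zeta\in(0,1/2]$, $H\ge1$ and $1\le G\le Hn^A$. There is a randomized algorithm that, given $X\in\mathbb C^{n\times n}$, makes $O(n^{7/6})$ queries to an $n\times n$ oracle $f$ and outputs a number $F(X)$ in time $\operatorname{poly}(n,G)$. If $f$ is $(\delta,\eta)$-good with
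$$\eta\le(\delta\zeta/n)^{C_A}\exp(-C_A\log^2H),$$
then, over $X\sim\gamma$ and the algorithm's random seed,
$$\Pr\big[|F(X)-p_n(X)|>\delta/G\big]\le\zeta .$$

Thus, for any $a,b>0$, a $(1,n^{-C(a,b)})$-good oracle yields an $(n^{-a},n^{-b})$-good oracle in the same dimension.

I have not optimized the polynomials. The running times and $1/\eta$ have larger degrees than in [ABMS]. The improvements are in the certified accuracy and, in Theorem 2(a), in the oracle access needed.

### Idea of the proof

The identity $\operatorname{Per}(X)=\lambda^{-n}\operatorname{Per}(\lambda X)$ divides the oracle's error by $G=\lambda^n$. However, $\lambda X$ has the wrong distribution. The change of measure costs a factor $\exp(O(\log^2G))$, which is too large when $G$ is polynomial in $n$.

We instead bidiagonalize $X$ in random coordinates and rescale the bidiagonal entries by different amounts. Almost all of the permanent's $L^2$ mass has degree at least $\sqrt{n\ell}/8$ in the first $\ell$ entries, for $n^{2/3}\le\ell\le n$. This gives $\Theta(\log n)$ different scales on which to amplify. Sharing the gain among them lowers the cost to $\exp(O(\log^2G/\log n))$, which is polynomial. The amplified oracle is then accurate enough to serve as a reference against which the original is checked.

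Several ingredients are borrowed. The bidiagonal model is classical; see [DE]. Nezami [N] studies random permanents through representation theory. The idea of querying a very reliable permanent oracle away from its intended distribution appears in [BDFH]. The $L^2$ analysis of the row expansion is from [ABMS]. Section 6 uses a Gaussian form of the linearity test of [BLR], analysed with Hermite polynomials in the spirit of [KM].

## 2. An orthogonal expansion of the permanent

For $b\in\mathbb C^{2n-1}$, let $B(b)$ be the lower bidiagonal matrix with $B_{ii}=b_{2i-1}$ and $B_{i+1,i}=b_{2i}$. Put $d_v=n-\lfloor v/2\rfloor$ for $0\le v\le2n$. All Gamma distributions below have scale $1$.

**Lemma 4.** Given $X$ and a random seed, one can compute in polynomial time a factorization $X=UB(b)V$ with $U,V$ unitary and $b_v\ge0$. If $X\sim\gamma$, then $U,V,b_1,\dots,b_{2n-1}$ are independent, $U$ and $V$ are Haar distributed, and $b_v^2\sim\mathrm{Gamma}(d_v)$.

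*Proof.* The seed consists of independent Haar unitaries $U_0,V_0$. The matrix $Y=U_0^*XV_0^*$ is Gaussian and independent of the seed.

Multiply $Y$ on the right by a unitary, depending only on its first row, that turns this row into $(b_1,0,\dots,0)$. Then $b_1^2\sim\mathrm{Gamma}(n)$, and the other rows remain standard Gaussian and independent of the first.

Next apply a unitary to rows $2,\dots,n$, depending only on their first entries, that turns those entries into $(b_2,0,\dots,0)^T$. Then $b_2^2\sim\mathrm{Gamma}(n-1)$. The lower right block is standard Gaussian and independent of $b_1,b_2$. Recursing on this block gives $Y=U_1B(b)V_1$ with the stated law of $b$.

Set $U=U_0U_1$ and $V=V_1V_0$. Conditionally on $Y$, these are independent Haar unitaries. ∎

Let $\mathcal M$ be the set of $m\in\mathbb Z_{\ge0}^{2n-1}$ with $\sum_v m_v=n$, and set $m_0=m_{2n}=0$. Write $(a)_j=a(a+1)\cdots(a+j-1)$ and $D=\binom{2n-1}{n}=(n)_n/n!$. Define
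$$\pi(m)=\frac1{n!\,D^2}\prod_{v=1}^{2n}(m_{v-1}+m_v)!\ \prod_{v=1}^{2n-1}\frac{(d_v)_{m_v}}{(m_v!)^2}. \tag{4}$$

**Lemma 5.** There are functions $Q_m$ such that, for all unitary $U,V$ and all complex $b$,
$$p_n(UB(b)V)=\sum_{m\in\mathcal M}b^mQ_m(U,V).$$
Under the law in Lemma 4, the terms $P_m=b^mQ_m(U,V)$ are orthogonal and $\mathbb E|P_m|^2=\pi(m)$. In particular, $\pi$ is a probability distribution.

*Proof.* Let $\rho(Y)$ be the restriction of $Y^{\otimes n}$ to the symmetric tensors, a space of dimension $D$. The map $\rho$ is multiplicative, and it is an irreducible unitary representation of $U(n)$. In the standard orthonormal basis, indexed by multi-indices of degree $n$,
$$\frac{(x^TYy)^n}{n!}=\sum_{\alpha,\alpha'}\rho(Y)_{\alpha\alpha'}\frac{x^\alpha y^{\alpha'}}{\sqrt{\alpha!\,\alpha'!}}.$$
Taking $\alpha=\alpha'=\mathbf 1=(1,\dots,1)$ gives $\rho(Y)_{\mathbf{11}}=\operatorname{Per}(Y)$.

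Rename $(x_1,y_1,x_2,y_2,\dots)$ as $(\xi_1,\dots,\xi_{2n})$. Then $x^TB(b)y=\sum_vb_v\xi_v\xi_{v+1}$, so
$$\frac{(x^TB(b)y)^n}{n!}=\sum_{m\in\mathcal M}\frac{b^m}{\prod_v m_v!}\prod_{v=1}^{2n}\xi_v^{m_{v-1}+m_v}.$$
The exponents of the $\xi_v$ determine $m_1,m_2,\dots$ successively. Hence $\rho(B(b))=\sum_mb^mS_m$, where each $S_m$ has one nonzero entry and different $m$ give different positions. The square of that entry is $\prod_v(m_{v-1}+m_v)!\big/\prod_v(m_v!)^2$.

Put $Q_m=(\rho(U)S_m\rho(V))_{\mathbf{11}}/\sqrt{n!}$. Schur orthogonality, applied to $U$ and to $V$, gives
$$\mathbb E\,Q_m\overline{Q_{m'}}=\frac{\operatorname{tr}(S_mS_{m'}^*)}{n!\,D^2}.$$
Now use the independence in Lemma 4 and $\mathbb E\,b_v^{2j}=(d_v)_j$. Finally, $\sum_m\pi(m)=\|p_n\|^2=1$. ∎

## 3. The degree in the first $\ell$ entries

Let $m\sim\pi$. Put $N_v=m_1+\dots+m_v$ and $r_v=n-N_v$.

**Lemma 6.** Let $1\le v\le2n-2$. Given $m_1,\dots,m_{v-1}$, the variable $m_v$ has the law of $\mathrm{Binomial}(r_{v-1},W)$, where $W\sim\mathrm{Beta}(m_{v-1}+1,d_{v+1})$.

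*Proof.* Since $d_{v+1}+1=d_{v-1}$, the proposed transition probability is
$$\binom{r_{v-1}}{m_v}\cdot(m_{v-1}+1)_{m_v}\cdot\frac{(d_{v+1})_{r_v}}{(m_{v-1}+d_{v-1})_{r_{v-1}}}.$$
For $v=2n-1$ we have $d_{2n}=0$, and the same formula gives probability one to $m_v=r_{v-1}$. Fix $m\in\mathcal M$ and multiply over $v=1,\dots,2n-1$.

The first factors give $n!/\prod_v m_v!$. The second give $\prod_{v=1}^{2n}(m_{v-1}+m_v)!\big/\prod_v m_v!$. In the third factors, the denominator is $(n)_n$ for $v=1$, and is $(d_{v-1})_{r_{v-2}}/(d_{v-1})_{m_{v-1}}$ for $v\ge2$. These factors therefore telescope to $\prod_v(d_v)_{m_v}\big/((n)_n)^2$. The total product is (4). ∎

**Lemma 7.** For $n\ge2$ and $1\le\ell\le n$,
$$\pi\big(N_\ell\le\sqrt{n\ell}/8\big)\le2\exp\Big(-\frac{\ell^{3/2}}{50\sqrt n}\Big).$$

*Proof.* Put $\kappa=\frac18\sqrt{\ell/n}\le\frac18$ and $\lambda=1+\kappa(1-2\kappa)$. The event in question is $N_\ell\le\kappa n$.

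If $W\sim\mathrm{Beta}(a,d)$ and $Y\sim\mathrm{Gamma}(a+d)$ are independent, then $WY\sim\mathrm{Gamma}(a)$. Jensen's inequality in $Y$ gives
$$\mathbb E(1-\kappa W)^r\le\mathbb E e^{-\kappa rW}\le\mathbb E e^{-\kappa rWY/(a+d)}=\Big(1+\frac{\kappa r}{a+d}\Big)^{-a}.$$
For $v\le\ell$, apply this with $a=m_{v-1}+1$, $d=d_{v+1}\le n-1$ and $r=r_{v-1}$. On the event $N_{v-1}\le\kappa n$ we have $r/(a+d)\ge(1-\kappa)/(1+\kappa)\ge1-2\kappa$. On that event, Lemma 6 therefore gives
$$\mathbb E\big[(1-\kappa)^{m_v}\mid m_1,\dots,m_{v-1}\big]\le\lambda^{-(m_{v-1}+1)}.$$
Consequently $Z_0=1$ and
$$Z_j=1[N_j\le\kappa n]\prod_{v=1}^j(1-\kappa)^{m_v}\lambda^{m_{v-1}+1}\qquad(1\le j\le\ell)$$
form a nonnegative supermartingale.

Suppose $N_\ell\le\kappa n$. Then some $j\in(\ell/2,\ell]$ has $m_j\le2\kappa n/\ell$. For this $j$,
$$Z_j=\lambda^j\,\big((1-\kappa)\lambda\big)^{N_{j-1}}(1-\kappa)^{m_j}.$$
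Since $\kappa\le1/8$, we have $\lambda\ge e^{\kappa/2}$, $(1-\kappa)\lambda\ge1-3\kappa^2\ge e^{-4\kappa^2}$ and $1-\kappa\ge e^{-2\kappa}$. Using $\kappa^2n=\ell/64$,
$$\log Z_j\ge\frac{\kappa\ell}4-4\kappa^3n-\frac{4\kappa^2n}{\ell}=\frac{3\ell^{3/2}}{128\sqrt n}-\frac1{16}.$$
The maximal inequality $\Pr[\max_jZ_j\ge z]\le1/z$ finishes the proof. ∎

We now combine logarithmically many values of $\ell$.

**Lemma 8.** Let $n\ge2$, $J=1+\lfloor\log_{64}n\rfloor$ and $M=\lceil Jn/8\rceil$. There is an explicit $w\in\mathbb Z_{\ge0}^{2n-1}$ with
$$J\le\max_vw_v\le2n^{1/6},\qquad\sum_vw_v^2\le6nJ,\qquad\pi(w\cdot m<M)\le2Je^{-\sqrt n/50}.$$

*Proof.* For $0\le j<J$ put $\ell_j=\lceil n/4^j\rceil$, so that $n^{2/3}\le\ell_j\le2n/4^j$ and $\ell_j\le n$. Define
$$w_v=\sum_{j<J}2^j\,1[v\le\ell_j].$$
The maximum is $2^J-1$, which gives the first claim. Also,
$$\sum_vw_v^2=\sum_{i,j<J}2^{i+j}\min(\ell_i,\ell_j)\le2n\sum_{i,j<J}2^{-|i-j|}\le6nJ.$$
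By Lemma 7, with probability at least $1-2Je^{-\sqrt n/50}$, every $j$ satisfies $N_{\ell_j}>2^{-j}n/8$. In that case the integer $w\cdot m=\sum_j2^jN_{\ell_j}$ is at least $M$. ∎

## 4. The amplifier

**Proposition 9.** Let $w\in\mathbb Z_{\ge0}^{2n-1}$ and $K=n\max_vw_v$. Let $M$ be an integer with $1\le M\le K$, and let $s>0$ satisfy $s\max_vw_v\le1/8$. There is a randomized algorithm making $2K$ queries, in time $\operatorname{poly}(n,K)$, with the following property. For every $(\delta,\eta)$-good $f$ and every $a>0$, its output satisfies
$$\Pr\big[|F(X)-p_n(X)|>e^{-sM}\delta+a\big]\le2Ke^{\Lambda}\sqrt\eta+\frac{\pi(w\cdot m<M)}{a^2}, \tag{5}$$
where $\Lambda=3ns^2\sum_vw_v^2$.

*Proof.* **The algorithm.** Put $u=e^{-s}$, and let $\theta$ be a primitive $2K$-th root of unity. For $0\le t<2K$ define the discrete Poisson kernel
$$\mu_t=\frac1{2K}\sum_{j=-K}^{K-1}u^{|j|}\theta^{-tj}=\frac{(1-u^2)(1-(-1)^tu^K)}{2K\,|1-u\theta^t|^2}.$$
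The second expression comes from summing two geometric series, and shows that $\mu_t\ge0$. Fourier inversion gives
$$\sum_t\mu_t\theta^{tj}=e^{-s|j|}\qquad(|j|\le K). \tag{6}$$
In particular, $\sum_t\mu_t=1$.

Compute $X=UB(b)V$ by Lemma 4. Let $X(z)$ be the matrix obtained by replacing each $b_v$ with $z^{w_v}b_v$. Output
$$F(X)=e^{-sM}\sum_{t=0}^{2K-1}\mu_t\,\theta^{-tM}f\big(X(e^s\theta^t)\big).$$

**Bias.** Let $F^*$ be the output when $f=p_n$. By Lemma 5, $p_n(X(z))=\sum_mz^{w\cdot m}P_m$. Since $0\le w\cdot m\le K$, equation (6) gives
$$F^*=\sum_me^{s(w\cdot m-M)-s|w\cdot m-M|}P_m.$$
The multiplier equals $1$ when $w\cdot m\ge M$, and lies in $[0,1]$ otherwise. Orthogonality yields
$$\mathbb E|F^*-p_n(X)|^2\le\pi(w\cdot m<M). \tag{7}$$

**Distribution of the queries.** Fix $t$. Choose unit complex numbers $\phi_1,\dots,\phi_{2n}$ successively so that $\phi_v\phi_{v+1}=\theta^{tw_v}$. Multiplying each $b_v$ by $\theta^{tw_v}$ amounts to multiplying $B$ by $\operatorname{diag}(\phi_1,\phi_3,\dots)$ on the left and by $\operatorname{diag}(\phi_2,\phi_4,\dots)$ on the right. The independent Haar matrices $U,V$ absorb these factors. Thus every query has the law of $X(e^s)$.

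Put $\lambda_v=e^{2sw_v}<2$. The density of $\lambda_vb_v^2$ relative to that of $b_v^2$ is $\lambda_v^{-d_v}e^{(1-1/\lambda_v)x}$. Its second moment under $\mathrm{Gamma}(d_v)$ is
$$\big(1-(\lambda_v-1)^2\big)^{-d_v}\le\exp(6ns^2w_v^2),$$
where we used $sw_v\le1/8$ and $d_v\le n$. By independence, the joint density ratio has second moment at most $e^{2\Lambda}$. Cauchy–Schwarz now gives $\Pr[X(e^s)\in S]\le e^\Lambda\sqrt{\gamma(S)}$ for every measurable $S$.

Take $S=\{|f-p_n|>\delta\}$. With probability at least $1-2Ke^\Lambda\sqrt\eta$, no query lies in $S$, and then $|F-F^*|\le e^{-sM}\delta$. Combining this with (7) and Markov's inequality proves (5). ∎

**Proof of Theorem 3.** Put $L=\log(2G)$ and $J=1+\lfloor\log_{64}n\rfloor$. In the first two cases below we apply Proposition 9 with $s=L/M$ and $a=\delta/(2G)$. The error threshold in (5) is then $\delta/G$. In both cases we check that $K\le2n^{7/6}$, that the last term of (5) is at most $\zeta/2$, and that
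$$\Lambda\le C_A\Big(\log\frac n{\delta\zeta}+\log^2H\Big). \tag{8}$$
The hypothesis on $\eta$, with a large enough constant, then makes the first term of (5) at most $\zeta/2$ as well.

*Case 1: $2Je^{-\sqrt n/50}\le\zeta\delta^2/(8G^2)$.* This implies $L\le\sqrt n/100$, and in particular $n\ge8$. Use $w$ and $M$ from Lemma 8. Then $M\le K\le2n^{7/6}$ and $s\le8L/(Jn)$, so
$$s\max_vw_v\le16Ln^{-5/6}\le1/8.$$
The last term of (5) is at most $\zeta/2$ by the case assumption. Finally,
$$\Lambda\le3n\Big(\frac{8L}{Jn}\Big)^2\,6nJ=\frac{1152\,L^2}J.$$
This gives (8), because $L\le\log2+\log H+A\log n$ and $J\ge\max(1,\log_{64}n)$.

*Case 2: Case 1 fails and $L\le n/8$.* Take all $w_v=1$ and $M=K=n$. Then $s\le1/8$, the last term of (5) vanishes, and $\Lambda\le6L^2$. The failure of Case 1 gives
$$\frac{\sqrt n}{50}\le\log(16J)+2A\log n+2\log\frac H{\delta\zeta}.$$
The first two terms on the right sum to at most $\sqrt n/100+C_A$. Hence $\log^2n\le16\sqrt n\le C_A\log(H/(\delta\zeta))$. The bound on $L$ again gives (8).

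*Case 3: $L>n/8$.* Now $2^n\le(2G)^8$, so Ryser's formula computes the permanent exactly in time $\operatorname{poly}(n,G)$. ∎

## 5. Proof of Theorem 1

From now on, "polynomial" means polynomial in $n,1/\delta,1/\varepsilon,1/\beta$.

### Bounded reference functions

**Lemma 10.** Let $k\le n$ and $0<\tau\le\delta$, and suppose $2\delta/\tau\le Hk^A$ with $H,A\ge1$. Put
$$T=\max\big\{4\sqrt{k+1}/\tau,\ (8(k+1)/\beta)^{1/4}\big\}.$$
From any oracle $f_k$ one can draw a random function $g$, with $|g|\le T$ everywhere, that can be evaluated in time $\operatorname{poly}(k,1/\tau)$. If $f_k$ is $(\delta,\eta)$-good with $\eta\le(\tau\beta/n)^{C_A}e^{-C_A\log^2H}$, then with probability at least $1-1/(100n)$,
$$\|g-p_k\|\le\tau,\qquad\gamma(|g-p_k|>\tau)\le\beta/4. \tag{9}$$

We call $g$ a *$\tau$-reference* for $f_k$.

*Proof.* Put $\zeta_0=\min\{\beta/8,\tau^2/(64T^2)\}$. Apply Theorem 3 in dimension $k$ with $G=2\delta/\tau$ and $\zeta=\zeta_0/(100n)$. Draw the seed once and keep it, so that $F$ is a fixed function. Let $g=[F]_T$, where $[\cdot]_T$ is the nearest-point projection onto the disc of radius $T$. This projection is $1$-Lipschitz.

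Suppose $f_k$ is good. Since $1/\zeta\le(n/(\tau\beta))^C$, the hypothesis of Theorem 3 holds. By Markov's inequality over the seed, $\gamma(|F-p_k|>\tau/2)\le\zeta_0$ with probability at least $1-1/(100n)$. For such a seed, (1) and the bound $|z-[z]_T|\le|z|^2/T$ give
$$\|g-p_k\|\le\|g-[p_k]_T\|+\|[p_k]_T-p_k\|\le\frac\tau2+2T\sqrt{\zeta_0}+\frac{\sqrt{k+1}}T\le\tau.$$
Also $\gamma(|g-p_k|>\tau)\le\zeta_0+(k+1)/T^4\le\beta/4$. ∎

### Sampling convention

Our testers draw references and then estimate expectations by sample means, to inverse-polynomial additive accuracy. Every sampled variable has a polynomially bounded second moment, whatever the oracles are. By Chebyshev's inequality, polynomially many samples make each estimate fail with probability at most $1/(100n)$.

Each tester uses at most $10n$ references and estimates in total. So, at the cost of error probability $1/10$, we may assume that all estimates are accurate and, in the completeness analysis, that all references satisfy (9). The soundness analysis never assumes (9). A majority vote over $O(\log(1/c))$ independent runs reduces the error probability to $c$.

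### The comparison test

Given $f$ and $g$, estimate $\gamma(|f-g|>\delta+\varepsilon\delta/2)$ to within $\beta/4$. Reject if the estimate exceeds $3\beta/4$. This test has two properties.

**(C1)** If $f$ is $(\delta,\beta/4)$-good and $g$ satisfies (9) with $\tau\le\varepsilon\delta/2$, then the test passes. Indeed, the probability being estimated is at most $\beta/2$.

**(C2)** If the test passes and $\|g-q\|\le\varepsilon\delta/2$, then $f$ is $(\delta,\varepsilon,\beta)$-close to $q$. Indeed, the set $\Omega=\{|f-g|\le\delta+\varepsilon\delta/2\}$ has measure at least $1-\beta$, and on it
$$(|f-q|-\delta)_+\le\varepsilon\delta/2+|g-q|.$$

### The chain test

Let $X^{(j)}$ be $X$ with its first row and $j$-th column deleted. For a function $u$ of $(k-1)\times(k-1)$ matrices, define
$$(\mathcal Lu)(X)=k^{-1/2}\sum_{j=1}^kx_{1j}\,u(X^{(j)}).$$
With $p_0=1$, row expansion gives $\mathcal Lp_{k-1}=p_k$. Integrating over the first row shows that $\langle\mathcal Lu,\mathcal Lv\rangle=\langle u,v\rangle$.

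The *chain test with parameter $\varepsilon$* is as follows.

1. Put $\tau_k=\varepsilon\delta/(20k^2)$. Draw a $\tau_k$-reference $g_k$ for each $f_k$, and set $g_0=1$.
2. Let $\Delta_k=g_k-\mathcal Lg_{k-1}$. Estimate $\|\Delta_k\|^2$ to within $\tau_k^2$, and reject if the estimate exceeds $26\tau_k^2$ for some $k$.

The sampling convention applies here. If $T$ bounds all the $g_k$, then, given the minors, $\mathcal Lg_{k-1}$ is a complex Gaussian of variance at most $T^2$. Hence $\mathbb E|\Delta_k|^4=O(T^4)$.

*Completeness.* We have $2\delta/\tau_k=(40/\varepsilon)k^2$. Thus Lemma 10 applies with $A=2$ and $H=40/\varepsilon$, and the value of $\eta$ in Theorem 1 satisfies its hypothesis when $C$ is large. By (9), $\|\Delta_1\|\le\tau_1$, and $\|\Delta_k\|\le\tau_k+\tau_{k-1}\le5\tau_k$ for $k\ge2$. So the test passes.

*Soundness.* If the test passes, then $\|\Delta_k\|\le6\tau_k$ for every $k$. Since $g_k-p_k=\Delta_k+\mathcal L(g_{k-1}-p_{k-1})$ and $\mathcal L$ is an isometry, every $k\le n$ satisfies
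$$\|g_k-p_k\|\le\sum_{j=1}^n\|\Delta_j\|\le\frac{6\varepsilon\delta}{20}\sum_{j\ge1}j^{-2}\le\frac{\varepsilon\delta}2. \tag{10}$$

### The tester

Run the chain test, and then run the comparison test on each pair $(f_k,g_k)$. Good oracles pass the chain test as shown above, and pass the comparisons by (C1). If all tests pass, then (10) and (C2) show that every $f_k$ is $(\delta,\varepsilon,\beta)$-close to $p_k$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

We first give a stable characterization of the multiples of $p_n$ that uses only $n\times n$ matrices.

Let $W$ be a uniformly random permutation matrix whose nonzero entries are replaced by independent uniform phases. Let $y$ be a standard Gaussian row, with $X,W,y$ independent. Write $x_i$ for row $i$ of $X$, and $X[i,z]$ for $X$ with row $i$ replaced by $z$. Define
$$\mathcal Q(h)=\mathbb E\big|h(XW)-\operatorname{Per}(W)h(X)\big|^2+\sum_{i=1}^n\mathbb E\Big|h\big(X[i,\tfrac{x_i+y}{\sqrt2}]\big)-\frac{h(X)+h(X[i,y])}{\sqrt2}\Big|^2.$$

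**Lemma 11.** For $h\in L^2(\gamma)$, let $R(h)=\|h-\langle h,p_n\rangle p_n\|$. Then
$$R(h)^2/6\le\mathcal Q(h)\le2(n+1)R(h)^2.$$

*Proof.* The matrices $W$ form a compact group, on which $\operatorname{Per}$ is a character. The maps $h\mapsto\overline{\operatorname{Per}(W)}\,h(\cdot\,W)$ form a unitary representation of this group. Their average $\Pi_0$ is therefore an orthogonal projection, and the first term of $\mathcal Q$ equals $2\|(I-\Pi_0)h\|^2$.

Fix $i\ge1$. Decompose $h=\sum_jh_j$ by Hermite degree in the $2n$ real coordinates of row $i$, and let $\Pi_ih=h_1$. The difference operator in the $i$-th row term sends $h_j$ to a function of Hermite degree $j$ in $(x_i,y)$. Different degrees therefore contribute orthogonally.

Degree $0$ contributes $(\sqrt2-1)^2\|h_0\|^2$. For $j\ge1$, the evaluations of $h_j$ at $x_i$ and at $y$ are orthogonal. Each has inner product $2^{-j/2}\|h_j\|^2$ with the evaluation at $(x_i+y)/\sqrt2$. So degree $j$ contributes $(2-2^{(3-j)/2})\|h_j\|^2$. The coefficient vanishes for $j=1$ and lies in $[1/6,2]$ for every other $j\ge0$. Hence
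$$\frac16\sum_{i=0}^n\|(I-\Pi_i)h\|^2\le\mathcal Q(h)\le2\sum_{i=0}^n\|(I-\Pi_i)h\|^2. \tag{11}$$

The projections $\Pi_1,\dots,\Pi_n$ commute with one another. They also commute with $\Pi_0$, because $X\mapsto XW$ preserves the Hermite degree in each row.

The range of $\Pi_1\cdots\Pi_n$ is spanned by the products that take one entry, or its conjugate, from each row. Invariance under the diagonal matrices $W$ retains only the products with no conjugates and with one entry from each column. Invariance under permutations makes their coefficients equal. Thus $\Pi_0\Pi_1\cdots\Pi_n$ is the projection onto $\mathbb Cp_n$. Since the projections commute,
$$R(h)^2\le\sum_{i=0}^n\|(I-\Pi_i)h\|^2\le(n+1)R(h)^2.$$
Combine this with (11). ∎

**Proof of Theorem 2(a).** Put $\nu=\varepsilon\delta/64$ and $\tau=\nu/(17\sqrt n)$. Draw a $\tau$-reference $h$ for $f_n$. Since $2\delta/\tau\le2176\,n^{A+1}$, Lemma 10 applies with constant $H$ and the stated $\eta$. Perform three tests.

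1. Estimate $\mathcal Q(h)$ to within $n\tau^2$. Reject if the estimate exceeds $5n\tau^2$.
2. Estimate $\|h\|^2$ to within $\tau$. Reject if the estimate differs from $1$ by more than $4\tau$.
3. Run the comparison test on $(f_n,h)$.

If $f_n$ is good, then $\|h-p_n\|\le\tau$. This gives $\mathcal Q(h)\le4n\tau^2$ and $|\|h\|^2-1|\le3\tau$. Together with (C1), all three tests pass.

Conversely, suppose they pass. Then $\mathcal Q(h)\le6n\tau^2$, so $R(h)\le6\sqrt n\,\tau$. Also $|\|h\|-1|\le5\tau$. Write $\langle h,p_n\rangle=a\omega$ with $a\ge0$ and $|\omega|=1$. Then $|a-1|\le R(h)+5\tau$, and hence
$$\|h-\omega p_n\|\le2R(h)+5\tau\le\nu. \tag{12}$$
Apply (C2) with $q=\omega p_n$. ∎

**Proof of Theorem 2(b).** Run the tests of part (a), and run the chain test with parameter $1/4$. Good oracles pass both with the stated $\eta$. It remains to test the phase $\omega$. Estimate
$$\Xi=\langle g_n,h\rangle-1-\sum_{k=1}^n\langle\Delta_k,g_k\rangle$$
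to within $\nu$, and reject if the estimate has modulus greater than $4\nu$.

Suppose the chain test passes, and put $z=\langle g_n,p_n\rangle$. By (10), both $\sum_k\|\Delta_k\|$ and $\max_k\|g_k-p_k\|$ are at most $\delta/8$. In particular, $|z|\ge1/2$ and $\|g_n\|\le2$. Since $\mathcal L$ preserves inner products,
$$z=1+\sum_k\langle\Delta_k,p_k\rangle.$$
Replacing each $p_k$ by $g_k$ changes this sum by at most $(\delta/8)^2\le\nu$, where we used $\delta\le\varepsilon$. Therefore every unit complex number $\omega$ satisfying $\|h-\omega p_n\|\le\nu$ also satisfies
$$|\Xi-(\bar\omega-1)z|\le3\nu. \tag{13}$$

For good oracles we may take $\omega=1$. Then $|\Xi|\le3\nu$, and the last test passes.

Conversely, suppose all tests pass, and take $\omega$ from (12). Since $|\Xi|\le5\nu$, inequality (13) gives $|\omega-1|\le16\nu$. Hence $\|h-p_n\|\le17\nu\le\varepsilon\delta/2$, and (C2) completes the proof. ∎
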